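\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand\dual[1]{{#1}^{\vee}}

\begin{document}

\title{Vertex Algebroids and Kodaira Dimension}
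\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In this note we describe the projective manifolds which have a good minimal
model and carry a sheaf of chiral differential operators. All of them are
built from abelian varieties and varieties of general type.

Let $X$ be a smooth complex projective variety. By \cite{GMS} and \cite{B}, a
sheaf of chiral differential operators on $X$ (equivalently, an exact vertex
$\cO_X$-algebroid) exists precisely when $\ch_2(X)$ vanishes. One would like
to know for which $X$ this happens. When $c_1(X)=0$ the answer follows from
Yau's theorem: $X$ has to be an \'etale quotient of an abelian variety. Our
main result (Theorem \ref{thm:main}) extends this to every non-negative
Kodaira dimension.

\begin{quote}
{\em Suppose that $X$ has a good minimal model. Then $X$ carries an exact
vertex algebroid if and only if some finite \'etale cover of $X$ is an abelian
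scheme over a smooth projective variety of general type (possibly a point)
which carries one.}
\end{quote}

It follows that, unless such an $X$ is itself of general type, all of its Chern
numbers are zero. In particular, so are its Witten genus and the character of
the cohomology of any sheaf of chiral differential operators on it. We do not
assume that $X$ is minimal, and it need not be. The proof uses only the
inequality $\ch_2(X)\cdot Z\geq 0$ for surfaces $Z\subset X$, and gives the
same structure theorem for manifolds with nef second Chern character.

The first step is a rigidity property of the tangent bundle. Call a map to $X$
{\em neutral} if it pulls $\cT_X$ back to a numerically flat bundle. By
examining the case of equality in Bogomolov's inequality we show that, when
$\ch_2(X)$ is nef, every deformation and every degeneration of a neutral map
is neutral. Since a neutral map contracts all rational curves, no rational
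curve in $X$ can appear in a limit of neutral maps.

The second step is to apply this to the fibers of the Iitaka fibration. A
priori these are singular Calabi--Yau varieties which map to $X$ only
rationally. We show that they are covered by abelian varieties which are
immersed in $X$, and that these abelian varieties cannot degenerate. Their
moduli space is therefore complete, and the universal family turns out to be
\'etale over $X$. This step (Theorem \ref{thm:cover}) is unconditional. It
applies to any covering family of Calabi--Yau varieties with trivial normal
bundle, whether or not $X$ is uniruled.

There are two things which we do not do. We do not prove that a non-uniruled
$X$ has a good minimal model, as predicted by the minimal model program; see
\ref{rem:gmm} for cases in which this is known. Nor do we classify the
uniruled manifolds with $\ch_2=0$. In particular, we say nothing about the
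H\"ohn--Stolz conjecture for Fano manifolds (\cite{St}, \cite{Y}, \cite{W}).

The plan of the paper is the following. Section 2 recalls the obstruction and
puts it in numerical form. Section 3 is devoted to neutral maps. In Section 4
we pass from Calabi--Yau varieties to abelian varieties, and in Section 5 we
construct the \'etale cover. The classification and its consequences are in
Section 6.

Abelian schemes over varieties of general type occur in several earlier
structure theorems. Koll\'ar \cite{K1} obtains them, up to birational
equivalence, from a hypothesis on the fundamental group, and H\"oring \cite{H}
from nefness of the cotangent bundle. Closest to ours are the results of
Hao--Schreieder \cite{HS}, Iwai--Matsumura \cite{IM} and
Iwai--Matsumura--M\"uller \cite{IMM}, which concern {\em minimal} varieties
attaining equality in an inequality of Miyaoka--Yau type. We use the
characterization of torus quotients from \cite{GKP}. The inequality in
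Proposition \ref{prop:surface} is a standard consequence of Bogomolov's
theorem, and the use of elementary transformations in its equality case is
modeled on Langton's argument \cite{Lan}. Positivity of $\ch_2$ was introduced,
for Fano manifolds, by de Jong and Starr \cite{dJS}.

\section{Vertex algebroids on projective varieties}

\subsection{Conventions}
We work over $\bbC$. Varieties, curves and surfaces are irreducible.
Throughout, $X$ is a smooth projective variety of dimension $n$, and
$\ch_2(X)=\ch_2(\cT_X)=\ch_2(\Omega^1_X)$ is regarded as an element of
$H^4(X;\bbQ)$. It is one half of the first Pontryagin class. An {\em
immersion} of smooth varieties is a morphism whose differential is everywhere
injective; it need not be one-to-one.

\subsubsection{Definition}
The class $\ch_2(X)$ is {\em nef} if $\ch_2(X)\cdot Z\geq 0$ for every closed
surface $Z\subset X$.

In this case $\ch_2(h^*\cT_X)\geq 0$ for every morphism $h:S\to X$ from a
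smooth projective surface.

\subsection{The obstruction}
We refer to \cite{B} for the definition of exact vertex $\cO_X$-algebroids.
They form a stack which is a torsor under the stack of exact Courant
algebroids. By \cite{GMS} and \cite{B}, the class of this torsor in
$H^2(X;\Omega^2_X\to\Omega^{3,cl}_X)$ is $2\ch_2(\Omega^1_X)$.

\subsubsection{Lemma}\label{lemma:obstruction}
An exact vertex $\cO_X$-algebroid exists if and only if $\ch_2(X)=0$ in
$H^4(X;\bbQ)$.

\begin{proof}
The complex $\Omega^2_X\to\Omega^{3,cl}_X$, placed in degrees $0$ and $1$, is
the canonical truncation of $\Omega^{\geq 2}_X[2]$. The quotient has
cohomology sheaves in degrees $\geq 2$ only, so the map
\[
H^2(X;\Omega^2_X\to\Omega^{3,cl}_X)\longrightarrow H^4(X;\Omega^{\geq 2}_X)
\]
is injective. By Hodge theory the target injects into $H^4(X;\bbC)$. The
composition takes the obstruction to a non-zero multiple of the topological
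class $\ch_2(X)$.
\end{proof}

\subsection{Characters}\label{ssec:characters}
An exact vertex algebroid generates a sheaf of vertex algebras
$\cD=\bigoplus_{w\geq 0}\cD_w$, called a sheaf of chiral differential
operators. Each $\cD_w$ has a finite filtration whose associated graded sheaf
is the coefficient of $q^w$ in
$\bigotimes_{m\geq 1}\Sym_{q^m}(\Omega^1_X\oplus\cT_X)$ (see \cite{GMS},
\cite{C}). Hence
\[
\sum_w\chi(X,\cD_w)\,q^w=\int_X\Td(X)\prod_{m\geq 1}
\ch\Sym_{q^m}(\Omega^1_X\oplus\cT_X)\ .
\]
The Witten genus is obtained by replacing $\Td$ with $\widehat A$ and
multiplying by $\prod_m(1-q^m)^{2n}$. The coefficients of both series are
linear combinations of Chern numbers.

\section{Neutral maps}

\subsection{Numerically flat bundles}\label{ssec:flat}
A vector bundle $E$ on a projective scheme $W$ is {\em numerically flat} if
its pull-back under every morphism from a smooth projective curve is
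semistable of degree zero. If $W$ is itself a smooth curve, it is equivalent
to ask that $E$ be semistable of degree zero, or that neither $E$ nor
$\dual E$ have a quotient bundle of negative degree. We will use the following
standard properties.
\begin{enumerate}
\item Numerical flatness is preserved by pull-backs, by extensions, and by
passing to the quotient by a numerically flat subbundle.
\item It may be checked after pull-back by a surjective morphism of projective
schemes.
\item A numerically flat bundle on $\bbP^1$ is trivial.
\item If $W$ is a variety, then a non-zero section of a numerically flat bundle
vanishes nowhere.
\end{enumerate}
For the last one, restrict the section to a curve which joins a zero to a point
where it does not vanish. This would give a line subbundle of positive degree.

\subsection{Bundles on surfaces}
Let $S$ be a smooth projective surface and $E$ a vector bundle of rank $r$ on
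$S$. Bogomolov's theorem (\cite{HL}, Theorem 7.3.3) says the following. If
$c_1(E)^2-2r\ch_2(E)<0$, then there is a saturated subsheaf $E'\subset E$ with
$0<\rk E'<r$ such that
\[
\xi=\frac{c_1(E')}{\rk E'}-\frac{c_1(E)}{r}
\]
has positive square and positive degree with respect to every ample divisor.

\subsubsection{Proposition}\label{prop:surface}
Let $D$ be a non-zero effective nef divisor on $S$. Suppose that $E$ is
numerically flat on every irreducible component of $D$. Then
\begin{enumerate}
\item $\ch_2(E)\leq 0$;
\item if $\ch_2(E)=0$, then $E$ is numerically flat on every closed curve
$\Gamma\subset S$ which is disjoint from $D$.
\end{enumerate}

\begin{proof}
(1) Since $c_1(E)\cdot D=0$, and $D$ is nef and not numerically trivial, the
Hodge index theorem gives $c_1(E)^2\leq 0$. Suppose that $\ch_2(E)>0$. Then
Bogomolov's theorem provides $E'$ and $\xi$ as above, and $\xi\cdot D>0$,
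again by the index theorem. Thus $c_1(E')\cdot D_0>0$ for some component $D_0$
of $D$. Being saturated, $E'$ is locally free and is a subbundle of $E$ outside
a finite set. On the normalization of $D_0$ it gives a subsheaf of positive
degree in a semistable bundle of degree zero, a contradiction.

(2) Blowing up points of $\Gamma$ affects neither the hypotheses nor the
conclusion, so we may assume that $\Gamma$ is smooth. Suppose that
$E\vert_\Gamma$ has a quotient bundle $Q$ of rank $s$ and degree $\delta<0$.

Let $m$ be a positive integer. By Kawamata's covering lemma (\cite{Laz},
Proposition 4.1.12) there is a finite surjective morphism $\rho:S'\to S$ from a
smooth projective surface such that $\rho^*\Gamma=m\Gamma'$, where $\Gamma'$ is
a smooth, possibly disconnected, divisor. Let $N=\deg\rho$, let
$i:\Gamma'\to S'$ be the inclusion, and let $Q'$ be the pull-back of $Q$ to
$\Gamma'$. Then
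\[
\deg Q'=\frac{N\delta}{m}\ ,\qquad \Gamma'^2=\frac{N\,\Gamma^2}{m^2}\ .
\]
The kernel $E_m$ of the surjection $\rho^*E\to i_*Q'$ is locally free. By
Riemann--Roch, $\ch_2(i_*Q')=\deg Q'-\frac{s}{2}\Gamma'^2$. Since
$\ch_2(E)=0$, we get
\[
\ch_2(E_m)=N\left(-\frac{\delta}{m}+\frac{s\,\Gamma^2}{2m^2}\right) ,
\]
which is positive for large $m$. On the other hand, $E_m$ coincides with
$\rho^*E$ near the support of the nef divisor $\rho^*D$. This contradicts (1).

Hence $E\vert_\Gamma$ has no quotient of negative degree. The same argument
applies to $\dual E$.
\end{proof}

\subsection{Neutral maps}

\subsubsection{Definition}
Let $h:W\to X$ be a morphism. A projective subscheme $W'\subset W$ is {\em
neutral} if $h^*\cT_X$ is numerically flat on $W'$. If $W$ itself is projective
and neutral, we say that $h$ is neutral.

\subsubsection{Lemma}\label{lemma:neutral}
\begin{enumerate}
\item A neutral morphism contracts every rational curve.
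\item A generically finite neutral morphism $a:A\to X$ from an abelian variety
is an immersion, and its normal bundle is numerically flat.
\end{enumerate}

\begin{proof}
The differential of a neutral morphism $\bbP^1\to X$ maps $\cO(2)$ to a trivial
bundle, hence is zero. This proves (1).

In (2), the differential of $a$ is generically injective. It therefore takes
each non-zero invariant vector field to a non-zero section of $a^*\cT_X$. By
\ref{ssec:flat}(4) this section vanishes nowhere, so $a$ is an immersion. The
normal bundle is numerically flat by \ref{ssec:flat}(1).
\end{proof}

\subsubsection{}
{\em From here to the end of Section 5 we assume that $\ch_2(X)$ is nef.}
Applying Proposition \ref{prop:surface} to $h^*\cT_X$ we obtain the following.

\subsubsection{Corollary}\label{cor:surface}
Let $h:S\to X$ be a morphism from a smooth projective surface, and let $D$ be a
non-zero effective nef divisor on $S$ whose components are neutral. Then every
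closed curve in $S$ which is disjoint from $D$ is neutral.

\subsubsection{Corollary}\label{cor:family}
Let $p:W\to T$ be a projective surjective morphism from a variety to a smooth
curve, and let $h:W\to X$ be a morphism. If one fiber of $p$ is neutral, then
all fibers are neutral.

\begin{proof}
Suppose that $W_{t_0}$ is neutral. Let $\Gamma$ be a closed curve in $W_t$,
where $t\neq t_0$. Since $W$ is irreducible and dominates $T$, there is a
closed surface $W'\subset W$ which contains $\Gamma$ and is not contained in
$W_t$. It maps onto $T$.

Resolve the singularities of $W'$ and complete the result to a smooth
projective surface $S$, in such a way that the maps to $X$ and to the smooth
completion of $T$ extend to $S$. As $W'\to T$ is proper, the fiber $D$ of $S$
over $t_0$ maps into $W_{t_0}$. Thus $D$ is a non-zero effective nef divisor
with neutral components. Some curve in the fiber of $S$ over $t$ maps onto
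$\Gamma$. It is neutral by Corollary \ref{cor:surface}, and so is $\Gamma$ by
\ref{ssec:flat}(2).
\end{proof}

\section{Calabi--Yau leaves}

\subsection{Leaves}

\subsubsection{Definition}
A {\em Calabi--Yau leaf} of dimension $g\geq 1$ in $X$ consists of
\begin{enumerate}
\item a normal projective variety $F$ of dimension $g$ with terminal
singularities and numerically trivial canonical class;
\item a smooth open subset $F^\circ\subset F$ whose complement has codimension
at least two;
\item an immersion $\varphi:F^\circ\to X$ with trivial normal bundle.
\end{enumerate}
Its {\em image} is the set $\varphi(F^\circ)$. By (3), there is an exact
sequence
\begin{equation}\label{ses:leaf}
0\to\cT_{F^\circ}\to\varphi^*\cT_X\to\cO_{F^\circ}^{\oplus(n-g)}\to 0\ .
\end{equation}

\subsubsection{}\label{sssec:facts}
We recall two facts about a variety $F$ as in (1), with $g\geq 2$. Note that
$F$ is smooth in codimension two and is not uniruled. Let $H$ be an ample
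divisor on $F$.
\begin{enumerate}
\item[(a)] If $C$ is the intersection of $g-1$ general members of $|mH|$ with
$m\gg 0$, then $\Omega^1_F\vert_C$ is nef (\cite{M}, Corollary 6.4). As its
degree is zero, it is numerically flat.
\item[(b)] If $c_2(F)\cdot H^{g-2}=0$, then there is a finite surjective
morphism $A\to F$, \'etale in codimension two, from an abelian variety
(\cite{GKP}, Theorem 1.17).
\end{enumerate}

\subsubsection{Lemma}\label{lemma:torus}
For every Calabi--Yau leaf there are an abelian variety $A$ and a finite
surjective morphism $A\to F$ which is \'etale over $F^\circ$.

\begin{proof}
If $g=1$, then $F$ is an elliptic curve. Suppose that $g\geq 2$. Let $S_0$ be
the intersection of $g-2$ general members of $|mH|$, $m\gg 0$, and let
$C\subset S_0$ be cut out by one more. The surface $S_0$ is smooth and lies in
the smooth locus of $F$. The set $S_0\setminus F^\circ$ is finite and is
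disjoint from $C$.

Choose a composition of blow-ups $\sigma:S\to S_0$, centered over this finite
set, such that $\varphi$ induces a morphism $h:S\to X$. We regard $C$ as a nef
divisor on $S$. Let $E=h^*\cT_X$. Let $E_1\subset E$ be the saturated subsheaf
which agrees with the restriction of $\cT_F$ over $S_0\cap F^\circ$, and let
$E_2$ be the double dual of $E/E_1$. Both are locally free. Both are
numerically flat on $C$, by (a) and \eqref{ses:leaf}. We have
\[
0\leq\ch_2(E)=\ch_2(E_1)+\ch_2(E/E_1)\leq\ch_2(E_1)+\ch_2(E_2)\ .
\]
By Proposition \ref{prop:surface}(1) neither term on the right is positive.
Hence $\ch_2(E_1)=0$. By Proposition \ref{prop:surface}(2), $E_1$ is
numerically flat, hence trivial, on each exceptional curve of $\sigma$.

A bundle on the blow-up of a smooth surface at a point which is trivial on the
exceptional curve is a pull-back. Applying this repeatedly, we find that
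$E_1=\sigma^*E_0$ for a vector bundle $E_0$ on $S_0$. The bundles $E_0$ and
$\cT_F\vert_{S_0}$ agree outside a finite set, so they are isomorphic. Thus
$\ch_2(\cT_F\vert_{S_0})=0$. Since $K_F$ is numerically trivial, it follows
that $c_2(F)\cdot H^{g-2}=0$. Now (b) provides $A\to F$, and this map is
\'etale over $F^\circ$ by purity of the branch locus.
\end{proof}

\subsection{Removal of indeterminacy}

\subsubsection{Proposition}\label{prop:leaf}
The image of a Calabi--Yau leaf of dimension $g$ is contained in the image of a
neutral immersion $a:A\to X$, where $A$ is an abelian variety of dimension $g$.

\begin{proof}
Let $A\to F$ be as in Lemma \ref{lemma:torus}, let $A^\circ$ be the preimage of
$F^\circ$, and let $a:A^\circ\to X$ be the composition with $\varphi$. The set
$Z=A\setminus A^\circ$ has codimension at least two. By \eqref{ses:leaf},
$a^*\cT_X$ is an extension of trivial bundles. Therefore every complete curve
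in $A^\circ$ is neutral.

We claim that $a$ extends to $A$. Embed $X$ in a projective space. Then $a$ is
given by sections of a line bundle on $A$ whose common zeros lie in $Z$.
Suppose that $x$ is a common zero. By Bertini's theorem there is a smooth
closed surface $S_0\subset A$ through $x$ which meets $Z$ in a finite set. The
restrictions of the sections to $S_0$ have an isolated common zero at $x$, so
the rational map $S_0\dashrightarrow X$ is not defined there. Resolve it by
blowing up points over $S_0\cap Z$. Some exceptional curve is then not
contracted by the resulting morphism to $X$. This curve is rational. It is
disjoint from the pull-back of a general hyperplane section of $S_0$, which
lies in $A^\circ$ and is therefore neutral. This contradicts Corollary
\ref{cor:surface} and Lemma \ref{lemma:neutral}(1), and the claim follows.

By Lemma \ref{lemma:neutral}(2) it remains to show that $a:A\to X$ is neutral.
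Let $\Gamma\subset A$ be a closed curve. Since $Z-\Gamma$ has dimension less
than $g$, there is $y\in A$ with $\Gamma+y\subset A^\circ$. Choose a smooth
curve $T$ and a morphism $\tau:T\to A$ whose image contains $0$ and $y$. The
family
\[
\Gamma\times T\to X\ ,\qquad (x,t)\mapsto a(x+\tau(t))
\]
has a neutral member. By Corollary \ref{cor:family} all of its members are
neutral, and one of them is $a\vert_\Gamma$.
\end{proof}

\section{Families of abelian varieties}

\subsection{The parameter space}
Fix $g\geq 1$ and an ample line bundle $H$ on $X$. For an ample line bundle $L$
on an abelian variety $A$, let $\phi_L:A\to\Pic^0(A)$ denote the isogeny
$x\mapsto t_x^*L\otimes L^{-1}$, where $t_x$ is the translation by $x$.

\subsubsection{}
Let $M_d$ be the fine moduli scheme of abelian varieties of dimension $g$ with
a polarization of degree $d^2$ and a level $3$ structure (\cite{MFK},
Chapter 7). It is quasi-projective. Let $\cU\to M_d$ be the universal abelian
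scheme, $\lambda$ its polarization and $\cP$ the normalized Poincar\'e bundle.
The line bundle $\cL=(\id,\lambda)^*\cP$ on $\cU$ is relatively ample. On a
fiber $A$ with polarization $\phi_L$ it restricts to $L\otimes[-1]^*L$.

Let $\cH_d$ be the scheme whose $T$-points are pairs consisting of a morphism
$T\to M_d$ and a morphism $a:\cU_T\to X$ such that
\begin{equation}\label{cond:norm}
a^*H^{2}\otimes\cL^{-1}\ \text{ is the pull-back of a line bundle on $T$.}
\end{equation}
By the seesaw theorem, $\cH_d$ is a closed subscheme of the relative scheme of
morphisms from $\cU$ to $X\times M_d$. Condition \eqref{cond:norm} fixes the
Hilbert polynomial of the graph of $a$, so $\cH_d$ is quasi-projective. It also
shows that the morphisms parametrized by $\cH_d$ are finite.

\subsubsection{Lemma}\label{lemma:param}
\begin{enumerate}
\item If $a:A\to X$ is a finite morphism from an abelian variety of dimension
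$g$, then $a\circ t_x$ occurs in $\cH_d$ for some $x\in A$ and some $d$.
\item If one morphism in an irreducible component of $\cH_d$ is neutral, then
all of them are.
\end{enumerate}

\begin{proof}
Let $L=a^*H$. The bundle $L\otimes[-1]^*L^{-1}$ lies in $\Pic^0(A)$, and
replacing $L$ by $t_x^*L$ multiplies it by $\phi_L(2x)$. Since $\phi_L$ is
surjective, we may assume that $L$ is symmetric. Then \eqref{cond:norm} holds
for the polarization $\phi_L$ and any level structure. This proves (1).

For (2), join two points of the component by a curve and apply Corollary
\ref{cor:family} to the family over its normalization.
\end{proof}

\subsubsection{Notation}
Let $B$ be an irreducible component of $\cH_d$, with its reduced structure,
which consists of neutral morphisms. Let $\pi:\cA=\cU_B\to B$ be the
corresponding abelian scheme and $e:\cA\to X$ the evaluation map.

\subsection{Absence of degenerations}

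\subsubsection{Proposition}\label{prop:proper}
The variety $B$ is projective.

\begin{proof}
Let $T$ be a smooth projective curve, $T^\circ\subset T$ a non-empty open
subset and $T^\circ\to B$ a morphism. Since $B$ is quasi-projective, it is
enough to extend this morphism to $T$. We are free to shrink $T^\circ$ and to
replace $T$ by a finite cover.

By resolution and semistable reduction we may therefore assume the following.
There is a smooth projective variety $W$ with a morphism $W\to T$ which has
reduced fibers and restricts to $\cA_{T^\circ}$ over $T^\circ$, and the
evaluation map extends to a morphism $h:W\to X$. By Corollary \ref{cor:family}
all fibers of $W\to T$ are neutral.

Let $t\in T$. The number $(h^*H)^g\cdot W_t$ is independent of $t$, hence
positive. So $h$ is generically finite on some component $V$ of $W_t$. By Lemma
\ref{lemma:neutral}(1), $V$ is not uniruled.

Let $\cN\to T$ be the N\'eron model of the generic fiber of $\cA_{T^\circ}$.
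Since $W_t$ is reduced, $W\to T$ is smooth at the generic point of $V$. By the
N\'eron mapping property, the birational map $W\dashrightarrow\cN$ is defined
at this point. It does not contract $V$, because a divisor which is exceptional
over a smooth variety is ruled (\cite{K2}, Theorem VI.1.2). Thus $V$ is
birational to a component of $\cN_t$, hence to the identity component
$\cN_t^0$. By Chevalley's structure theorem, a connected algebraic group which
is not uniruled is an abelian variety. So $\cN_t^0$ is an abelian variety for
every $t$, and $\cN$ is an abelian scheme over $T$ (\cite{BLR}, 7.4,
Theorem 5). The polarization and the level structure extend to $\cN$ by the
N\'eron mapping property. This gives a morphism $T\to M_d$.

Next we extend the evaluation map to $\cN$. Choose a composition $W'\to\cN$ of
blow-ups with smooth centers lying over $T\setminus T^\circ$, such that the
evaluation map extends to $h':W'\to X$. The fibers of $W'\to T$ are neutral by
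Corollary \ref{cor:family}. The fibers of $W'\to\cN$ are contained in these and
are rationally chain connected. By Lemma \ref{lemma:neutral}(1) they are
contracted by $h'$. Hence $h'$ factors through $\cN$.

Condition \eqref{cond:norm} is closed and holds over $T^\circ$, so it holds
over $T$. We obtain a morphism $T\to\cH_d$, and its image lies in the closed
subset $B$.
\end{proof}

\subsection{The evaluation map}

\subsubsection{Proposition}\label{prop:unramified}
The differential of $e:\cA\to X$ is injective on every Zariski tangent space.

\begin{proof}
Let $b\in B$ correspond to $a:A\to X$, and let $x\in A$. By Lemma
\ref{lemma:neutral}(2), $a$ is an immersion and its normal bundle $N_a$ is
numerically flat. Let $v$ be a tangent vector to $\cA$ at $(b,x)$ such that
$de(v)=0$.

The vector $d\pi(v)$ defines a family $a_\Lambda:A_\Lambda\to X$ over
$\Lambda=\Spec\bbC[\epsilon]/(\epsilon^2)$. Forget the group structure for the
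moment. First order deformations of the immersion $a$, with varying source and
fixed target, are classified by $H^0(A;N_a)$ (\cite{Se}, Section 3.4.2). The
section which corresponds to $a_\Lambda$ has as its value at $x$ the image of
$de(v)$ in the fiber of $N_a$, that is, zero. By \ref{ssec:flat}(4) the section
vanishes identically. Hence there is an isomorphism
$A_\Lambda\cong A\times\Lambda$ of deformations of $A$ under which $a_\Lambda$
becomes the constant family.

Compose this isomorphism with a translation so that it respects the zero
sections. It is then an isomorphism of abelian schemes, and
$a_\Lambda=a\circ t_{\epsilon\xi}$ for some $\xi\in\Lie(A)$. Polarizations and
level structures on a constant abelian scheme have no infinitesimal
deformations, so the map $\Lambda\to M_d$ is constant. With $L=a^*H$, condition
\eqref{cond:norm} now says that $t_{\epsilon\xi}^*L^2\cong L^2$ on
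$A\times\Lambda$. Thus $\xi$ is tangent to the kernel of $\phi_{L^2}$. This
kernel is a finite group scheme in characteristic zero, so $\xi=0$.

It follows that $d\pi(v)=0$. Therefore $v$ is tangent to $A$, and $v=0$ because
$a$ is an immersion.
\end{proof}

\subsubsection{Theorem}\label{thm:cover}
Let $X$ be a smooth projective variety such that $\ch_2(X)$ is nef. Suppose
that the images of the Calabi--Yau leaves of dimension $g$ cover a non-empty
Zariski open subset of $X$. Then there are a smooth projective variety $B$, a
projective abelian scheme $\pi:\cA\to B$ of relative dimension $g$, and a
finite \'etale morphism $e:\cA\to X$.

\begin{proof}
By Proposition \ref{prop:leaf} and Lemma \ref{lemma:param}, the open subset is
covered by the images of the evaluation maps of those irreducible components of
the schemes $\cH_d$ which consist of neutral morphisms. There are countably
many such components. Hence the evaluation map $e:\cA\to X$ is dominant for one
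of them, say $B$.

The variety $\cA$ has dimension at least $n$. By Proposition
\ref{prop:unramified} its tangent spaces have dimension at most $n$. So $\cA$
is smooth of dimension $n$ and $e$ is \'etale. Since $\pi$ is smooth and
surjective, $B$ is smooth as well. By Proposition \ref{prop:proper}, $B$ and
$\cA$ are projective, and so $e$ is finite.
\end{proof}

\section{The classification}

\subsection{Chern classes of abelian schemes}
Let $\pi:\cA\to B$ be a projective abelian scheme over a smooth projective
variety, and let $\cE=\pi_*\Omega^1_{\cA/B}$ be its Hodge bundle.

\subsubsection{Lemma}\label{lemma:chern}
All Chern classes of $\cA$ are pulled back from $B$. Moreover,
\[
K_\cA=\pi^*(K_B\otimes\det\cE)\ ,\qquad \ch_2(\cA)=\pi^*\ch_2(B)\ .
\]
If $\cA\to X$ is finite and \'etale, then $\ch_2(X)$ is nef (respectively,
zero) if and only if $\ch_2(B)$ is.

\begin{proof}
There is an exact sequence
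$0\to\pi^*\Omega^1_B\to\Omega^1_\cA\to\pi^*\cE\to 0$. The first relative de
Rham cohomology is a flat bundle and, by way of a polarization, an extension of
$\dual\cE$ by $\cE$. Hence $2\ch_2(\cE)=0$. This proves all but the last
statement, which follows from the projection formula and the existence of the
zero section.
\end{proof}

\subsubsection{Corollary}
Suppose that $\ch_2(X)$ is nef, and that $X\to Y$ is a surjective morphism
whose general fiber is connected, of positive dimension, and has numerically
trivial canonical class. Then all Chern numbers of $X$ vanish.

\begin{proof}
The general fibers are Calabi--Yau leaves. Apply Theorem \ref{thm:cover} and
Lemma \ref{lemma:chern}.
\end{proof}

\subsection{The main theorem}
We say that $X$ {\em has a good minimal model} if it is birational to a
projective variety $X'$ with terminal singularities and semiample canonical
class. We write $\kappa(X)$ for the Kodaira dimension, and count a point as a
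variety of general type.

\subsubsection{Theorem}\label{thm:main}
Let $X$ be a smooth projective variety which has a good minimal model. The
following are equivalent.
\begin{enumerate}
\item The class $\ch_2(X)$ is nef.
\item Some finite \'etale cover of $X$ is an abelian scheme over a smooth
projective variety $B$ of general type, such that $\dim B=\kappa(X)$ and
$\ch_2(B)$ is nef.
\end{enumerate}
Furthermore, $X$ carries an exact vertex algebroid if and only if (2) holds
with a variety $B$ which carries one.

\begin{proof}
By Lemma \ref{lemma:chern}, (2) implies (1). The last statement follows from
the equivalence of (1) and (2) together with Lemmas \ref{lemma:obstruction} and
\ref{lemma:chern}. It remains to deduce (2) from (1).

Let $g=n-\kappa(X)$. If $g=0$, take $B=X$. Suppose that $g\geq 1$. Let $X'$ be
a good minimal model and $f:X'\to Y$ its Iitaka fibration. By the negativity
lemma the birational map $X'\dashrightarrow X$ contracts no divisor. Hence it
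restricts to an open embedding on a smooth open subset $U\subset X'$ whose
complement has codimension at least two.

A general fiber $F$ of $f$ has dimension $g$, terminal singularities and
numerically trivial canonical class. The set $F\setminus U$ has codimension at
least two in $F$. By generic smoothness $f$ is smooth along $F\cap U$, so
$F\cap U$ is smooth and has trivial normal bundle in $U$. Thus the general
fibers are Calabi--Yau leaves in $X$, and their images cover a non-empty open
subset. Theorem \ref{thm:cover} provides $\pi:\cA\to B$ and a finite \'etale
morphism $\cA\to X$, with $\dim B=\kappa(X)$. The class $\ch_2(B)$ is nef by
Lemma \ref{lemma:chern}.

Finally, we check that $B$ is of general type. Since
$\kappa(\cA)=\kappa(X)=\dim B$, the line bundle $K_B\otimes\det\cE$ is big. Let
$B\to Z\to M_d$ be the Stein factorization of the classifying map. The bundle
$\cE$ is trivial on the fibers of $B\to Z$, so a very general fiber has big
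canonical class. A resolution of $Z$ carries a polarized variation of Hodge
structure whose period map is generically finite, and is therefore of general
type (\cite{Z}). The Kodaira dimension is additive for fibrations over a base
of general type (\cite{V}). Hence $\kappa(B)=\dim B$.
\end{proof}

\subsubsection{Corollary}\label{cor:vanishing}
Suppose that $X$ has a good minimal model and carries a sheaf $\cD$ of chiral
differential operators.
\begin{enumerate}
\item Every homogeneous polynomial of degree greater than $\kappa(X)$ in the
Chern classes of $X$ vanishes in rational cohomology.
\item If $X$ is not of general type, then all Chern numbers of $X$ are zero. In
particular, $\chi(X,\cD_w)=0$ for all $w$, and the Witten genus of $X$
vanishes.
\item The group $\pi_1(X)$ contains $\bbZ^{2(n-\kappa(X))}$. In particular, if
$\pi_1(X)$ is finite, then $X$ is of general type.
\item If $\kappa(X)=0$, then $X$ is an \'etale quotient of an abelian variety.
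\end{enumerate}

\begin{proof}
Pull-back to a finite cover is injective on rational cohomology, so (1) follows
from Theorem \ref{thm:main} and Lemma \ref{lemma:chern}. Together with
\ref{ssec:characters} it gives (2). The torus bundle $\cA\to B$ has a section,
so the fundamental group of a fiber injects into $\pi_1(\cA)\subset\pi_1(X)$.
This gives (3). In (4), $B$ is a point.
\end{proof}

\subsection{Complements}

\subsubsection{Remark}\label{rem:gmm}
A variety of non-negative Kodaira dimension has a good minimal model as soon as
the general fiber of its Iitaka fibration has one (\cite{Lai}). By the minimal
model program and abundance in dimension at most three, Theorem \ref{thm:main}
and Corollary \ref{cor:vanishing} thus hold with no further hypothesis whenever
$\kappa(X)\geq\max(0,n-3)$. The same is true if $X$ has maximal Albanese
dimension (\cite{F}) and, of course, if $K_X$ is semiample.

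\subsubsection{Remark}
The variety $X$ in Theorem \ref{thm:main} need not be minimal. The blow-up $B$
of a fake projective plane at one point has $c_1^2=8$ and $c_2=4$, so
$\ch_2(B)=0$. The product of $B$ with any abelian variety therefore carries an
exact vertex algebroid. As $\chi(B,\cO_B)=1$, this surface also shows that
varieties of general type have to be excluded in Corollary
\ref{cor:vanishing}(2).

The abelian scheme need not be isotrivial. By Lemma \ref{lemma:chern}, every
projective abelian scheme over a smooth projective curve carries an exact
vertex algebroid. This applies, for instance, to the universal family over a
compact Shimura curve.

\end{document}
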